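\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\let \f=\varphi
\let \si=\sigma

\begin{document}
\title[Lerner's separated bump theorem]
{A short proof of Lerner's separated bump theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Lerner's two-weight bound for Calder\'on-Zygmund operators \cite{L}. The proof yields the stronger bound conjectured in the same work.
\end{abstract}

\maketitle

\section{Introduction}
Fix $1<p<\infty$ and a Calder\'on-Zygmund operator $T$ on ${\mathbb R}^n$. This note deals with the inequality
\begin{equation}\label{two}
\|T(f\si)\|_{L^p(w)}\lesssim \|f\|_{L^p(\si)},
\end{equation}
where $w$ and $\si$ are weights, that is, non-negative locally integrable functions.

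For a cube $Q$, write $\si(Q)=\int_Q\si$ and $\si_Q=\si(Q)/|Q|$. A uniform bound for the products $w_Q(\si_Q)^{p-1}$ does not guarantee (\ref{two}). In a separated bump condition one enlarges this product twice, once in each weight, and asks that both results be bounded. This has been done by means of Orlicz norms \cite{CRV,La1,Li} and of entropy functionals \cite{LS,TV}.

R. Rahm and S. Spencer \cite{RS} proposed to enlarge the product by a function of the average alone:
$$
[w,\si]_{p,\psi}=\sup_{Q:\,\si_Q>0}w_Q(\si_Q)^{p-1}\psi(\si_Q),
$$
where $\psi$ decreases on $(0,1)$ and increases on $(1,\infty)$. They derived (\ref{two}) from the finiteness of this quantity, with $\psi^{-1/p}$ integrable against $dt/t$, together with the dual condition. A. Lerner \cite{L} showed that the integrability of $\psi^{-1}$ is enough, provided that $\psi(t)\lesssim e^{\sqrt t}$ for $t\ge 1$ and that $\psi$ is multiplied by an additional unbounded factor on $(0,1)$. He conjectured that neither proviso is needed \cite[Section 6.3]{L}. The conjecture also appears in the work of Rahm \cite[Section 2]{R}, who proved its $L^p\to L^q$ analogue for $p<q$.

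Here we give a short proof of Lerner's theorem, which establishes this conjecture as well. We start from the same two standard reductions as \cite{L,RS}. What remains is done by summing two geometric series, in the same way for all $p$ and for all sizes of $\si_Q$.

Section 2 states the reductions, and Section 3 proves two elementary facts. The theorem is stated and proved in Section 4. Section 5 compares the argument with the earlier ones, and Section 6 adds two remarks.

We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $n,p,T$, the bump functions and the sparseness parameter, and $A\simeq B$ when the reverse estimate holds too. As usual, $p'=p/(p-1)$.

\section{Standard reductions}
By a Calder\'on-Zygmund operator we mean an $L^2$ bounded linear operator whose kernel satisfies the usual size condition and a H\"older (or just Dini) smoothness condition.

Let $0<\eta<1$. A family ${\mathcal S}$ of cubes from one dyadic lattice is called $\eta$-sparse if one can choose pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in{\mathcal S}$, with $|E_Q|\ge \eta|Q|$. Put $A_{\mathcal S}f=\sum_{Q\in {\mathcal S}}f_Q\chi_Q$. We use only two results without proof.

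\begin{list}{\labelitemi}{\leftmargin=1em}
\item Sparse domination (see \cite{CR,La2,LN,LO}). For every compactly supported $h\in L^1$, there are $\eta$-sparse families ${\mathcal S}_1,\dots,{\mathcal S}_{3^n}$, with $\eta=\eta(n)$, such that almost everywhere
\begin{equation}\label{sp}
|Th|\lesssim \sum_{i=1}^{3^n}A_{{\mathcal S}_i}|h|.
\end{equation}

\item Testing conditions (see \cite{H,LSU,T}). Given a sparse family ${\mathcal S}$, set
$$
[w,\si]_p=\sup_{R\in {\mathcal S}:\,\si(R)>0}\frac{1}{\si(R)^{1/p}}\Big\|\sum_{Q\in {\mathcal S},\,Q\subseteq R}\si_Q\chi_Q\Big\|_{L^p(w)}.
$$
Then
\begin{equation}\label{test}
\|A_{\mathcal S}(\cdot\,\si)\|_{L^p(\si)\to L^p(w)}\lesssim [w,\si]_p+[\si,w]_{p'}.
\end{equation}
\end{list}

Compactly supported functions $f$ are dense in $L^p(\si)$, and for such $f$ we may apply (\ref{sp}) to $h=f\si$. Hence (\ref{two}) follows from any bound for the right-hand side of (\ref{test}) that is uniform over $\eta$-sparse families.

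\section{Auxiliary propositions}
Both facts in this section are well known. The first says that the overlap of a sparse family decays exponentially.

\begin{prop}\label{decay}
Let ${\mathcal F}$ be a finite $\eta$-sparse family, and let
$$\Omega_j=\Big\{x:\sum_{Q\in {\mathcal F}}\chi_Q(x)>j\Big\}\quad(j=0,1,2,\dots).$$
Then each $\Omega_j$ is a disjoint union of cubes from ${\mathcal F}$, and
$$|\Omega_j|\le \eta^{-1}(1-\eta)^j|\Omega_0|.$$
\end{prop}

\begin{proof}
For $Q\in{\mathcal F}$, let $d(Q)$ be the number of cubes in ${\mathcal F}$ that strictly contain $Q$. The cubes of ${\mathcal F}$ containing a given point form a chain, along which $d$ takes the consecutive values $0,1,2,\dots$. Thus the cubes with $d(Q)=j$ are disjoint, their union is $\Omega_j$, and every cube with $d(Q)\ge j$ lies in $\Omega_j$. It follows that
$$
s_j:=\sum_{i\ge j}|\Omega_i|=\sum_{d(Q)\ge j}|Q|\le \eta^{-1}\sum_{d(Q)\ge j}|E_Q|\le \eta^{-1}|\Omega_j|.
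$$
Hence $s_{j+1}=s_j-|\Omega_j|\le (1-\eta)s_j$, and so
\[
|\Omega_j|\le s_j\le (1-\eta)^js_0\le \eta^{-1}(1-\eta)^j|\Omega_0|.\qedhere
\]
\end{proof}

\begin{prop}\label{lac}
Let $G_k$, $k\in {\mathbb Z}$, be measurable sets, all but finitely many of them empty. Then
$$
\Big\|\sum_k2^k\chi_{G_k}\Big\|_{L^p(w)}\le 2\Big(\sum_k2^{kp}w(G_k)\Big)^{1/p}.
$$
\end{prop}

\begin{proof}
A finite sum of distinct powers of $2$ is at most twice its largest term. Therefore, $\big(\sum_k2^k\chi_{G_k}\big)^p\le 2^p\sum_k2^{kp}\chi_{G_k}$, and we integrate this against $w$.
\end{proof}

\section{Main result}
\begin{theorem}\label{main}
Let $\psi$ be decreasing on $(0,1)$ and increasing on $(1,\infty)$, with $\inf\psi>0$ and $\int_0^{\infty}\frac{dt}{t\psi(t)}<\infty$. Then, for every $1<p<\infty$ and every $\eta$-sparse family,
\begin{equation}\label{key}
[w,\si]_p\lesssim [w,\si]_{p,\psi}^{1/p}.
\end{equation}
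Consequently,
\begin{equation}\label{cz}
\|T(\cdot\,\si)\|_{L^p(\si)\to L^p(w)}\lesssim [w,\si]_{p,\psi}^{1/p}+[\si,w]_{p',\psi}^{1/p'}.
\end{equation}
\end{theorem}

\begin{remark}\label{ler}
In \cite[Theorem 4.1]{L} one assumes in addition that $\psi(t)\lesssim e^{\sqrt t}$ for $t\ge 1$, takes an increasing $\f$ with $\int_1^{\infty}\frac{dt}{t\f(t)}<\infty$, and puts $\nu_p=\psi\cdot(\f\circ\psi)^{p-1}$ on $(0,1)$ and $\nu_p=\psi$ on $[1,\infty)$. The conclusion there is
\begin{equation}\label{old}
\|T(\cdot\,\si)\|_{L^p(\si)\to L^p(w)}\lesssim [w,\si]_{p,\nu_p}^{1/p}+[\si,w]_{p',\nu_{p'}}^{1/p'}.
\end{equation}
Since $\psi\lesssim \nu_p$ and $\psi\lesssim\nu_{p'}$, this is contained in (\ref{cz}). Estimate (\ref{key}) is the conjecture mentioned in the Introduction.
\end{remark}

\begin{remark}
It is tacitly understood in \cite{L}, and in Remark \ref{ler}, that $\psi$ and the restriction of $\f\circ\psi$ to $(0,1)$ are bounded away from zero. By monotonicity, this concerns only $t$ close to $1$. It cannot be avoided, since for $w=\si\equiv t$ estimate (\ref{old}) reads $\|T\|_{L^p\to L^p}\lesssim \nu_p(t)^{1/p}+\nu_{p'}(t)^{1/p'}$.
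\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=[w,\si]_{p,\psi}$, and let $\psi_k$ be the infimum of $\psi$ on $(2^k,2^{k+1}]$. For $k\ne -1,0$, we have $\psi\le\psi_k$ inside the next such interval in the direction of $1$. Hence
\begin{equation}\label{sum}
\sum_{k\in {\mathbb Z}}\frac{1}{\psi_k}\le \frac{2}{\inf\psi}+\frac{1}{\log 2}\int_0^{\infty}\frac{dt}{t\psi(t)}<\infty.
\end{equation}

Fix an $\eta$-sparse family ${\mathcal S}$ and a cube $R\in {\mathcal S}$. By monotone convergence, we may suppose that ${\mathcal S}$ is finite. For $k\in {\mathbb Z}$ and $j\ge 0$, put
\begin{align*}
{\mathcal F}_k&=\{Q\in {\mathcal S}: Q\subseteq R,\ 2^k<\si_Q\le 2^{k+1}\},\\
\Omega_{k,j}&=\Big\{x:\sum_{Q\in {\mathcal F}_k}\chi_Q(x)>j\Big\}.
\end{align*}
Every $Q\in {\mathcal F}_k$ satisfies
$$
2^{k(p-1)}w(Q)\le \frac{K}{\psi_k}|Q|\quad\text{and}\quad 2^k|Q|\le \si(Q).
$$
Both inequalities pass to disjoint unions of such cubes. By Proposition~\ref{decay}, we may use the first one for $\Omega_{k,j}$ and the second one for $\Omega_{k,0}\subseteq R$, and we obtain
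\begin{equation}\label{level}
2^{kp}w(\Omega_{k,j})\le \frac{K}{\psi_k}2^k|\Omega_{k,j}|
\lesssim \frac{K}{\psi_k}(1-\eta)^j2^k|\Omega_{k,0}|
\le \frac{K}{\psi_k}(1-\eta)^j\si(R).
\end{equation}

Next, since $\sum_{Q\in {\mathcal F}_k}\chi_Q=\sum_{j\ge 0}\chi_{\Omega_{k,j}}$,
\begin{equation}\label{dec}
\sum_{Q\in {\mathcal S},\,Q\subseteq R}\si_Q\chi_Q\le 2\sum_{j\ge 0}\sum_{k\in{\mathbb Z}}2^k\chi_{\Omega_{k,j}}.
\end{equation}
Apply the triangle inequality in $j$ and Proposition \ref{lac} in $k$, and then use (\ref{level}):
\begin{align*}
\Big\|\sum_{Q\in {\mathcal S},\,Q\subseteq R}\si_Q\chi_Q\Big\|_{L^p(w)}
&\le 4\sum_{j\ge 0}\Big(\sum_{k\in{\mathbb Z}}2^{kp}w(\Omega_{k,j})\Big)^{1/p}\\
&\lesssim \big(K\si(R)\big)^{1/p}\Big(\sum_{k\in{\mathbb Z}}\frac{1}{\psi_k}\Big)^{1/p}\sum_{j\ge 0}(1-\eta)^{j/p}.
\end{align*}
In view of (\ref{sum}), this proves (\ref{key}).

Replacing $(w,\si,p)$ by $(\si,w,p')$ gives $[\si,w]_{p'}\lesssim [\si,w]_{p',\psi}^{1/p'}$. Now (\ref{cz}) follows from (\ref{sp}) and (\ref{test}).
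\end{proof}

\section{A brief comparison with earlier proofs}
\subsection{The proofs of Rahm-Spencer and Lerner}
The families ${\mathcal F}_k$ and the bound $2^k|\Omega_{k,0}|\le\si(R)$ come from \cite{RS}. There each ${\mathcal F}_k$ is treated by an inequality of T. Hyt\"onen \cite{H}, and the results are added by the triangle inequality in $k$. This is the source of the condition $\sum_k\psi_k^{-1/p}<\infty$.

The proof in \cite{L} separates the cubes with $\si_Q<1$ from the others. For the former it combines Hyt\"onen's inequality with a decomposition by the size of $\psi(\si_Q)$, which produces the factor $\f$. For the latter it expands the norm by a formula of Cascante, Ortega and Verbitsky \cite{COV}, cuts the resulting inner sum at $\si_{Q'}=\si_Q^{1/2}$, decomposes once more by the size of $w_{Q'}(\si_{Q'})^{p-1}$, and argues separately for $p\ge 2$ and $p<2$. The growth restriction on $\psi$ serves to control the number of pieces in the last decomposition.

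None of these steps, and neither of the two quoted inequalities, is needed above.

\subsection{Layer decompositions}
Sorting a sparse family by the size of the averages, and then cutting each part into layers, is a known device. C. Domingo-Salazar, M. Lacey and G. Rey \cite{DLR} used it for weak type endpoint estimates. The transfer of exponential decay from Lebesgue measure to a weight, on cubes where the averages are under control, is familiar from \cite{HL,LPR}.

What we add is the order of summation in (\ref{dec}). Once the layer $j$ is fixed, each power $2^k$ occurs at most once at every point, so that the contributions of different $k$ add up in $\ell^p$. The triangle inequality is used only in $j$, where the decay is exponential.

\section{Remarks and complements}
\subsection{One of the two conditions is enough}
The same proof shows that one term in (\ref{cz}) can always be dropped:
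\begin{equation}\label{one}
\|T(\cdot\,\si)\|_{L^p(\si)\to L^p(w)}\lesssim
\begin{cases}
[w,\si]_{p,\psi}^{1/p},&1<p\le 2,\\[2pt]
[\si,w]_{p',\psi}^{1/p'},&2\le p<\infty.
\end{cases}
\end{equation}

Indeed, let $\Lambda$ be the set of pairs $(k,l)\in{\mathbb Z}^2$ such that $2^k<\si_Q\le 2^{k+1}$ and $2^l<w_Q\le 2^{l+1}$ for some cube $Q$. Put $c_{k,l}=2^{k/p'+l/p}$ and
$$a_k=\sup\{w_Q(\si_Q)^{p-1}:2^k<\si_Q\le 2^{k+1}\},$$
with $\sup\emptyset=0$. Then $a_k\le K/\psi_k$, and (\ref{level}) holds with $a_k$ in place of $K/\psi_k$. Summing a geometric series in $l$, we also have $a_k\simeq\sum_{l:(k,l)\in\Lambda}c_{k,l}^p$. Therefore,
$$
[w,\si]_p\lesssim \Big(\sum_ka_k\Big)^{1/p}\simeq\|c\|_{\ell^p(\Lambda)}\lesssim [w,\si]_{p,\psi}^{1/p}.
$$
By symmetry, $[\si,w]_{p'}\lesssim \|c\|_{\ell^{p'}(\Lambda)}\lesssim [\si,w]_{p',\psi}^{1/p'}$ with the same numbers $c_{k,l}$. Since $\|c\|_{\ell^r}$ decreases in $r$, both testing constants are controlled by $\|c\|_{\ell^{\min(p,p')}(\Lambda)}$, and (\ref{one}) follows.

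\subsection{Orlicz and entropy bumps}
Estimate (\ref{key}) was proposed in \cite{L} by analogy with the separated bump conjecture for Orlicz norms \cite{CRV}. A recent preprint of Y. Zhou \cite{Z} proves the Orlicz and entropy versions for $p=2$ by means of a good-$\lambda$ inequality and a Carleson embedding theorem, and discusses other exponents. Those conditions are not comparable with the one considered here (see \cite[Section 6.1]{L} and \cite[Section 2]{R}), and Theorem \ref{main} makes no assertion about them.

\end{document}
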